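\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{Overlap profiles in spin glasses with long but finite interaction range:\\
exact free energy and volume-independent error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franz and Toninelli bounded the free energy of two replicas of a Kac spin glass with
prescribed overlap profile by a Parisi-type functional, up to an error proportional to
the volume, and conjectured the reverse bound. We prove the reverse bound at all
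temperatures and fields. We then show that, for interactions of convolution type and
everywhere above the de Almeida--Thouless line, the error in the log-probability of a
profile is proportional to the size of the constrained region alone. Local overlap
profiles therefore obey a large deviation principle of speed $\gamma^{-d}$, where
$\gamma^{-1}$ is the range, even if the thermodynamic limit is taken first. The main
step is to prove that arbitrary overlap boundary conditions are forgotten exponentially
fast, uniformly in the volume.
\end{abstract}

\section{Introduction}

The mean field theory of spin glasses now stands on firm ground. The Parisi formula
\cite{Gue,Tal} has been extended to several species \cite{PanMS} and to vector spins
\cite{PanVec,Chen1,CM}, and the de Almeida--Thouless (AT) line \cite{AT} is known to be
the exact boundary of the replica symmetric phase of the Sherrington--Kirkpatrick (SK)
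model \cite{Ton,Lop,KN}. It is much less clear what survives in finite dimension.

Kac models, whose interaction has a large range $\gamma^{-1}$, are a natural place to
ask. Their free energy tends to the SK one as $\gamma\to0$. This was shown first at high
temperature \cite{Bov,GT} and then in general \cite{FT1,FT2}. To study order at fixed
$\gamma$, Franz and Toninelli \cite{FT} considered two replicas whose overlap is
prescribed in cells of side $\delta/\gamma$. They bounded the logarithm of the
constrained partition function in a volume $\Lambda$ from above by a Parisi-type
functional, with an error $O(\delta)|\Lambda|$.

They pointed out two things that were missing. The first is the opposite bound, which
they conjectured. The second is control of the error term. Fixing the overlap in a window
of side $\gamma^{-1}$ costs $O(\gamma^{-d})$, and fixing it along the boundary costs a
surface term. Both costs are swamped by $\delta|\Lambda|$ when the volume grows at fixed
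$\gamma$. The later formulas for species and vector spins do not help here. They concern
a fixed number of species, which in a Kac model means a volume of order $\gamma^{-d}$.

In this paper we address both points. Theorem \ref{th:sharp} proves the conjectured
bound at every temperature and field, uniformly in the volume and in the profile.
Theorems \ref{th:memory} and \ref{th:local} hold in the whole region above the AT line,
for interactions of convolution type. The first says that the local overlap forgets any
boundary condition exponentially fast. The second replaces $|\Lambda|$ in the error term
by the size of the constrained region. It also gives self-averaging on that scale, a
property of the kind that was assumed in \cite{FT}. To our knowledge, no sharp estimate
of this type was available in volumes arbitrarily large compared with the range.

Theorem \ref{th:sharp} starts from the Parisi formula for vector spins. The passage to a
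fixed self-overlap uses a differentiability argument of Chen \cite{Chen2}. We must also
show that the Ansatz of \cite{FT}, which is symmetric in the two replicas, loses nothing;
related symmetry reductions appear in \cite{BS,Issa}.

Theorems \ref{th:memory} and \ref{th:local} are our main contribution, and they do not
follow from a comparison of bulk free energies. We localize Talagrand's two-replica
scheme \cite{Tal}, which Kusuoka and Nakajima \cite{KN} carried out for the SK model up to
the AT line, using an inequality of Lopatto \cite{Lop}. Two new ingredients are needed.
One is a quadratic two-replica bound for arbitrary non-constant profiles. The other is a
recursive inequality for the change in free energy when the interactions in a ball are
switched off. We solve the recursion in the spirit of the hole-filling method for
elliptic equations \cite{Wid}.

\section{The model}

Throughout, $\gamma<\delta\le1$ are powers of $1/2$, and $N=\gamma^{-d}$. Distances on
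$\mathbb Z^d$ are measured in units of the range: $\|i\|=\gamma\max_l|i_l|$. We tile
$\mathbb Z^d$ by \emph{unit cubes} of side $\gamma^{-1}$, and call a non-empty finite union
of them a \emph{domain}. On a domain $\Lambda$ the Hamiltonian is
\[
H_\Lambda(\sigma)=-\frac1{\sqrt2}\sum_{i,j\in\Lambda}J_{ij}\sigma_i\sigma_j
-h\sum_{i\in\Lambda}\sigma_i,\qquad \sigma_i=\pm1,
\]
where the $J_{ij}$ are independent centered Gaussian variables with variances $K_{ij}$.

Let $\phi\ge0$ be even, Lipschitz, positive definite and supported in $[-1,1]^d$, with
$\int\phi=1$. We consider the two choices of $K$ made in \cite{FT}. The first is
$K_{ij}=\gamma^d\phi(\gamma(i-j))$. The second, which we call \emph{of convolution type},
is the two-body case of their $p$-spin model:
\begin{equation}\label{conv}
K_{ij}=\sum_{z\in\mathbb Z^d}w_{zi}w_{zj},\qquad
w_{zi}=\frac{\psi(\gamma(i-z))}{\sum_j\psi(\gamma j)} .
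\end{equation}
Here $\psi\ge0$ is even, Lipschitz and supported in $[-\frac12,\frac12]^d$, with
$\int\psi=1$, and $\phi=\psi*\psi$. The matrix $w$ is doubly stochastic, and $w_{zi}=0$
unless $\|i-z\|<1/2$. In both cases
$\sum_j|K_{ij}-\gamma^d\phi(\gamma(i-j))|=O(\gamma)$.

Unless stated otherwise, constants $C,c>0$ depend only on $d,\beta,h$ and the
interaction. We use two standard facts about partition functions with Gaussian weights
and an arbitrary reference measure \cite{TalBook,PanBook}. If the covariance $C_s$ of the
exponent depends on a parameter, then
\begin{equation}\label{ibp}
\frac d{ds}E\log Z=\frac12E\av{\partial_sC_s(\sigma,\sigma)-\partial_sC_s(\sigma,\tau)},
\end{equation}
where $\sigma,\tau$ are independent Gibbs samples. If the exponents have variance at most
$v$, then
\begin{equation}\label{conc}
\begin{gathered}
\mathbb P(|\log Z-E\log Z|>x)\le2e^{-x^2/2v},\\
E\log\sum_{l\le M}Z_l\le\max_lE\log Z_l+\log M+\sqrt{2v\log M}.
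\end{gathered}
\end{equation}

\section{Overlap profiles and boundary conditions}

Divide the unit cubes into cells $\Omega_k$, $k\in\mathbb Z^d$, of side $\delta/\gamma$.
Each cell has $n=(\delta/\gamma)^d$ sites. A \emph{profile} $p$ on a domain
$D\subset\Lambda$ assigns a number $p_k\in[-1,1]$ to each cell of $D$. It is
\emph{attainable} if every $n(1+p_k)/2$ is an integer. Its weight and its probability are
\[
B_\Lambda[p]=\sum_{\sigma^1,\sigma^2}e^{-\beta H_\Lambda(\sigma^1)-\beta H_\Lambda(\sigma^2)}
\prod_{\Omega_k\subset D}1\Big\{\frac1n\sum_{i\in\Omega_k}\sigma_i^1\sigma_i^2=p_k\Big\},
\qquad P_\Lambda[p]=\frac{B_\Lambda[p]}{Z_\Lambda^2},
\]
where $Z_\Lambda$ is the partition function of one replica.

An overlap boundary condition is obtained by conditioning on a profile in the outermost
layer of $\Lambda$. We allow more general conditions. Let $W\ge0$ be a deterministic
function of $(\sigma^1_i,\sigma^2_i)_{i\in D}$, not identically zero. We write
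$\av{\cdot}_W$ for the average with weight
$We^{-\beta H_\Lambda(\sigma^1)-\beta H_\Lambda(\sigma^2)}$. This covers frozen spins,
overlap constraints and any coupling of the replicas inside $D$.

\section{The Kac functional}

A \emph{path} is a step function $A$ from $[0,1)$ to the non-negative definite $2\times2$
matrices, non-decreasing in the matrix order. Suppose that $A=A_l$ on $[u_l,u_{l+1})$,
with $0=u_0<\dots<u_{l_*+1}=1$. Let $y_l$ be independent centered Gaussian vectors with
covariances $A_l-A_{l-1}$, where $A_{-1}=0$. Put
\[
T_{l_*}=\log\sum_{\sigma\in\{\pm1\}^2}\exp\Big(\beta h(\sigma^1+\sigma^2)
+\sigma\cdot\sum_ly_l+\lambda\sigma^1\sigma^2-\frac12\sigma\cdot A_{l_*}\sigma\Big).
\]
Define $T_{l-1}=u_l^{-1}\log E_{y_l}e^{u_lT_l}$ for $l\ge1$, and $\Psi(A,\lambda)=ET_0$.

Equivalently, $\Psi$ is the free energy of one pair of spins in a hierarchical Gaussian
field indexed by a Ruelle cascade. In any such system, two samples branch at level $l$
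with averaged probability $u_{l+1}-u_l$ \cite{PanBook}. We write $A\cdot A'$ and $|A|$ for
the entrywise scalar product and norm. Then
\begin{equation}\label{lip}
|\Psi(A,\lambda)-\Psi(A',\lambda)|\le\int_0^1|A-A'|\,du,\qquad
0\le\partial_\lambda^2\Psi\le1 .
\end{equation}
The first bound follows from (\ref{ibp}). The second holds because the recursion preserves
convexity and the inequality $\partial^2_\lambda T+(\partial_\lambda T)^2\le1$.

The matrix $\Phi_{kk'}=\delta^d\phi(\delta(k-k'))$ is non-negative definite. For families
of $2\times2$ matrices indexed by the cells of $\Lambda$, set
\[
\xi(R)=\frac{\beta^2}2\sum_{k,k'}\Phi_{kk'}R_k\cdot R_{k'},\qquad
S(p)_k=\begin{pmatrix}1&p_k\\p_k&1\end{pmatrix}.
\]
A family of paths $Q=(Q_k)$ is \emph{admissible} for $p$ if $Q_k^{11}=Q_k^{22}$ and
$Q_k\le S(p)_k$ for all $k$. Define
\begin{equation}\label{func}
\cP(Q,\lambda;p)=\sum_k\big[\Psi(\nabla_k\xi(Q),\lambda_k)-\lambda_kp_k\big]
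+\frac12\xi(S(p))+\frac12\int_0^1\xi(Q(u))\,du ,
\end{equation}
and let $\cF_\Lambda(p)$ be the infimum over $\lambda$ and admissible $Q$.

The quantity $n\cP$ is the functional $-\beta F^{Kac}_\Lambda$ of \cite{FT}, in the discrete
form in which it arises in their proof. Their paths end with a jump to $S(p)$ at $u=1$.
Integrating this jump gives (\ref{func}), with their multipliers $\epsilon_k$ replaced by
$\lambda_k=\epsilon_k+\beta^2\sum_{k'}\Phi_{kk'}p_{k'}$. The one difference is that we allow
$Q_k^{12}$ to have either sign, as is necessary if negative overlaps are to be covered.

\section{Interpolating estimates}

\begin{theorem}\label{th:sharp}
Let $\beta>0$ and $h\in\mathbb R$. For each $\delta$ there is $\gamma_0>0$ such that, for
$\gamma\le\gamma_0$, every domain $\Lambda$ and every attainable profile $p$ on $\Lambda$,
\[
\big|E\log B_\Lambda[p]-n\cF_\Lambda(p)\big|\le C\delta|\Lambda| .
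\]
\end{theorem}

\noindent{\bf Remark.} The upper bound on $E\log B_\Lambda[p]$ is Theorem 1 of \cite{FT}.
The lower bound is the one conjectured there.

\medskip
We first treat a block model. Fix $M$ cells and a non-negative definite matrix $\Phi$ with
non-negative entries. Let $K_{ij}=\Phi_{kk'}/n$ for $i\in\Omega_k$, $j\in\Omega_{k'}$. Put
$F_n(p)=n^{-1}E\log B[p]$, extended to $[-1,1]^M$ by rounding $p$, and define $\cF$ from
(\ref{func}).

\begin{proposition}\label{pr:block}
The function $\cF$ is continuous, and $F_n\to\cF$ uniformly on $[-1,1]^M$.
\end{proposition}

We use the Parisi formula for vector spins in the following form
\cite[Theorem 1.1]{Chen1}, \cite[Proposition 8.1]{CM}. Let $\nu$ be a finite measure whose
support is finite and spans $\mathbb R^m$. Let $\mathcal H_n$ be a centered Gaussian field
on $(\mathbb R^m)^n$ with covariance $n\Xi(\sigma\tau^T/n)$, where $\Xi$ is a convex,
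everywhere convergent power series with $\Xi(0)=0$. Then
\begin{multline}\label{parisi}
\lim_{n\to\infty}\frac1nE\log\int
e^{\mathcal H_n(\sigma)-\frac n2\Xi(\sigma\sigma^T/n)}\,d\nu^{\otimes n}\\
=\inf_Q\Big[\Psi_\nu(\nabla\Xi(Q))+\frac12\int_0^1\big(Q\cdot\nabla\Xi(Q)-\Xi(Q)\big)du\Big].
\end{multline}
The infimum is over $m\times m$ paths. The functional $\Psi_\nu$ is defined like $\Psi$,
with $\nu$ in place of the weights
$e^{\beta h(\sigma^1+\sigma^2)+\lambda\sigma^1\sigma^2}$. (Step functions suffice, by
continuity.)

\medskip
\noindent{\em Proof of Proposition \ref{pr:block}.} In this proof constants may depend on
$M$ and $\Phi$. For two pairs $\sigma=(\sigma^1,\sigma^2)$ and $\tau=(\tau^1,\tau^2)$, let
$R_k^{ab}=n^{-1}\sum_{i\in\Omega_k}\sigma_i^a\tau_i^b$. The exponent of the pair system has
covariance $n\xi(R)$. For $0\le\eta\le1/2$, we add independent Gaussian terms so that $\xi$
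becomes
\[
\xi_\eta(R)=\xi(R)+\eta\sum_k\big(|R_k|^2+\cosh R_k^{11}+\cosh R_k^{22}-2\big).
\]
The resulting free energy satisfies $|F_n^\eta-F_n|\le C\eta$.

Suppose that two attainable profiles differ by at most $\varepsilon$. A pair with the
first profile can be turned into a pair with the second by flipping $C\varepsilon n$ spins.
The entropy of the possible flips is $n\,o_\varepsilon(1)$. The expected largest change in
the exponent is at most $Cn\sqrt\varepsilon$, since it is a maximum of $e^{Cn}$ Gaussian
variables of variance at most $C\varepsilon n$. So the $F_n^\eta$ are asymptotically
equicontinuous. Let $F$ be any subsequential uniform limit of $F_n$. It is continuous, and
it suffices to prove $F=\cF$. For fixed $\eta$, we pass to a further subsequence along
which $F_n^\eta\to F^\eta$.

\smallskip
\emph{Step 1: the upper bound.} Let $e_\pm=(1,\pm1)/\sqrt2$. Let $\cR(p)$ be the set of $R$
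with entries in $[-1,1]$ such that $e_\pm\cdot R_ke_\pm\le1\pm p_k$ for all $k$. By the
Cauchy--Schwarz inequality, any two pairs with profile $p$ have $R\in\cR(p)$.

Consider a pair system with any covariance $n\xi'$, and take any paths $A_k$. Interpolate
linearly in the covariance between this system and independent hierarchical fields with
paths $A_k$, as in \cite{Gue,FT}. By (\ref{ibp}), the derivative of the free energy is
\[
\tfrac12\big(\xi'(S(p))-A_{l_*}\cdot S(p)\big)+\tfrac12E\av{A_l\cdot R-\xi'(R)},
\]
where $l$ is the branching level of the two samples. At the decoupled end we remove the
constraint with multipliers $\lambda_k$. This bounds the constrained free energy by
\begin{equation}\label{guerra}
\sum_k\big[\Psi(A_k,\lambda_k)-\lambda_kp_k\big]+\frac12\xi'(S(p))
+\frac12\int_0^1\sup_{R\in\cR(p)}\big(A(u)\cdot R-\xi'(R)\big)du .
\end{equation}
The expression is upper semicontinuous in $p$, so the bound passes to the limit. Taking
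$\xi'=\xi$ and $A=\nabla\xi(Q)$, convexity gives $F\le\cF$.

\smallskip
\emph{Step 2: unrestricted paths.} Put $\theta_\eta(Q)=Q\cdot\nabla\xi_\eta(Q)-\xi_\eta(Q)$
and
\[
\Pi_\eta(Q,\lambda)=\sum_k\Psi(\nabla_k\xi_\eta(Q),\lambda_k)+\frac12\int_0^1\theta_\eta(Q)\,du .
\]
Apply (\ref{parisi}) with $m=2M$, grouping the $i$-th spins of all cells and both replicas
into one vector. Only the $2\times2$ diagonal blocks enter $\xi_\eta$, and $\nu$ is a
product over cells. There are polynomially many attainable profiles, so (\ref{conc}) gives
\[
f(\lambda):=\max_p\Big[F^\eta(p)-\frac12\xi_\eta(S(p))+\lambda\cdot p\Big]
=\inf_Q\Pi_\eta(Q,\lambda),
\]
where $Q$ ranges over all families of paths. The first expression is convex. The second is
semiconcave, by (\ref{lip}). Hence $f$ is differentiable, and the only maximizing profile
is $\nabla f(\lambda)$.

Fix $p$ and $\eta>0$, and let $p^\circ=(1-\eta)p$. Since
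$f(\lambda)\ge\sum_k|\lambda_k|-C$, the function $f(\lambda)-\lambda\cdot p^\circ$ has a
minimizer, which we call $\lambda$ from now on. Then $\nabla f(\lambda)=p^\circ$, and
\begin{equation}\label{unres}
F^\eta(p^\circ)=\inf_Q\Pi_\eta(Q,\lambda)-\lambda\cdot p^\circ+\frac12\xi_\eta(S(p^\circ)),
\qquad \lambda\cdot p^\circ\ge f(\lambda)-f(0)\ge-C .
\end{equation}

\smallskip
\emph{Step 3: near-minimizers are nearly admissible.} Let $Q$ run through a minimizing
sequence in (\ref{unres}), with excess $\varepsilon\to0$. For $A=\nabla\xi_\eta(Q)$, strong
convexity gives
\begin{equation}\label{breg}
A\cdot R-\xi_\eta(R)\le\theta_\eta(Q)-\eta|R-Q|^2 .
\end{equation}
Comparing (\ref{guerra}) with (\ref{unres}), we find
\begin{equation}\label{near}
\int_0^1\dist\big(Q(u),\cR(p^\circ)\big)^2du\le2\varepsilon/\eta .
\end{equation}
Let $\bar Q$ be $Q$ with its entries truncated to $[-1,1]$. Then $Q-\bar Q\to0$ in $L^2$.

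Fix a cell $k$ and an integer $j\ge1$. Multiply the Gaussian term with covariance
$n\eta(R_k^{11})^{2j}/(2j)!$ by $1+s$, and the corresponding term for the second replica by
$1-s$. The constrained free energy is convex in $s$. It is also even, by exchange of the
replicas, so it is smallest at $s=0$. The new covariance function is
$\xi_\eta+2s\zeta+O(s^2)$, where
\[
\zeta(R)=\eta\big[(R_k^{11})^{2j}-(R_k^{22})^{2j}\big]/(2j)! .
\]
On $\cR(p^\circ)$ we have $|R-\bar Q|\le|R-Q|$ and
$|\zeta(R)-\zeta(\bar Q)|\le C|R-\bar Q|$. So (\ref{guerra}), (\ref{unres}) and
(\ref{breg}) give
\[
0\le\varepsilon-s\int_0^1\zeta(\bar Q)\,du+O(s^2)
\]
for both signs of $s$. Therefore $\int\zeta(\bar Q)\,du\to0$.

The functions $\bar Q_k^{11}$ and $\bar Q_k^{22}$ are non-decreasing, with values in
$[0,1]$. Their subsequential limits have the same even moments, and so they coincide almost
everywhere. We conclude that $Q_k^{11}-Q_k^{22}\to0$ in $L^2$.

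\smallskip
\emph{Step 4: the lower bound.} The paths
\[
Q_k'=\sum_\pm\min\big(e_\pm\cdot Q_ke_\pm,\,1\pm p_k\big)\,e_\pm e_\pm^T
\]
are admissible for $p$. By Step 3, $\limsup\|Q-Q'\|_{L^2}\le C\eta$. By (\ref{lip}),
$\Pi_0$ is Lipschitz on bounded subsets of $L^2$, uniformly in $\lambda$. Also
$\Pi_0\le\Pi_\eta+C\eta$ for all paths. This follows from (\ref{lip}), because
$\frac12x^2-2|x|$ and $\frac12(x\sinh x-\cosh x)-|\sinh x|$ are bounded below. Finally,
$\lambda\cdot(p-p^\circ)\ge-C\eta$ by (\ref{unres}). Altogether,
\[
\cF(p)\le\limsup\cP(Q',\lambda;p)\le F^\eta(p^\circ)+C\eta\le F((1-\eta)p)+C\eta .
\]
Letting $\eta\to0$ gives $\cF\le F$. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{th:sharp}.} Group the unit cubes into large cubes of
$\delta^{-d}$ unit cubes each. Let $\Phi'$ be $\Phi$ with the entries between different
large cubes deleted. Averaging over shifts of the large grid, we find one for which
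$n\sum_{k,k'}|\Phi_{kk'}-\Phi'_{kk'}|\le C\delta|\Lambda|$. Since $\phi$ is Lipschitz, the
variances $K'$ of the block model with matrix $\Phi'$ then satisfy
$\sum_{i,j}|K_{ij}-K'_{ij}|\le C\delta|\Lambda|$.

By (\ref{ibp}), this replacement changes $E\log B_\Lambda[p]$ by at most
$C\delta|\Lambda|$. By (\ref{lip}), the same holds for $n\cP$, uniformly in $\lambda$ and
in admissible $Q$. Both quantities now split into sums over large cubes. For fixed $\delta$,
the intersection of $\Lambda$ with a large cube has finitely many possible shapes, and
Proposition \ref{pr:block} applies to each of them. \hfill$\Box$

\medskip
The same decomposition into finitely many continuous functions shows that, for small
$\gamma$, rounding $p$ to an attainable profile changes $n\cF_\Lambda(p)$ by at most
$C\delta|\Lambda|$.

\section{Analysis of the error terms}

From now on the interaction is of convolution type. Let $x=\beta h+\beta\sqrt q\,g$, with
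$g$ a standard Gaussian variable. Here $q$ is the solution of $q=E\tanh^2x$ if $h\ne0$, and
$q=0$ if $h=0$. We assume that $(\beta,h)$ lies strictly above the AT line:
\begin{equation}\label{AT}
\beta^2E\sech^4x<1 .
\end{equation}
For $h=0$ this means $\beta<1$. Define the local overlap around $z$ by
\[
q_z(\sigma,\tau)=\sum_iw_{zi}\sigma_i\tau_i .
\]
It satisfies $|q_z-q_{z'}|\le C\|z-z'\|$.

\begin{theorem}\label{th:memory}
Assume (\ref{conv}) and (\ref{AT}). For each $\varepsilon\in(0,1/2)$ there are
$c_\varepsilon,\gamma_0>0$ with the following property. For $\gamma\le\gamma_0$, all domains
$D\subset\Lambda$, all weights $W$ on $D$, and all $z$ with
$\dist(z,D\cup\Lambda^c)\ge C\log(1/\varepsilon)$,
\[
E\av{1\{|q_z(\sigma^1,\sigma^2)-q|>\varepsilon\}}_W\le\exp(-c_\varepsilon\gamma^{-d}).
\]
\end{theorem}

Thus, at fixed small $\gamma$ and in arbitrarily large volumes, the bulk overlap is close
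to $q$ whatever value is imposed on the boundary. Below the AT line replica symmetry fails
already in the SK model \cite{Ton}, so no such statement is expected there.

For a profile $p$ on $D\subset\Lambda$, the cost predicted by the Kac functional is
\[
I_\Lambda(p)=\max_{p'}\cF_\Lambda(p')-\max_{p'=p\text{ on }D}\cF_\Lambda(p').
\]
Let $\Lambda_r$ be the union of the unit cubes of $\Lambda$ at distance at most $r$ from
$D$. We call $D$ \emph{$r$-regular} if every unit cube of $\Lambda_r$ that touches
$\Lambda^c$ lies in $D$. A window far from the boundary is $r$-regular, and so is the
outermost layer of $\Lambda$.

\begin{theorem}\label{th:local}
Assume (\ref{conv}) and (\ref{AT}). For each $r\ge10$ and each $\delta$ there are
$c_{r,\delta},\gamma_0>0$ with the following property. For $\gamma\le\gamma_0$, every domain
$\Lambda$, every $r$-regular domain $D\subset\Lambda$ and every attainable profile $p$ on $D$,
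\begin{equation}\label{local}
\big|\log P_\Lambda[p]+nI_{\Lambda_r}(p)\big|\le C\big(e^{-r/C}+r^d\delta\big)|D|
\end{equation}
with probability at least $1-2e^{-c_{r,\delta}|D|}$. The same bound holds for
$E\log P_\Lambda[p]$.
\end{theorem}

\noindent{\bf Remark.} Choosing $r$ large and then $\delta$ small makes the error an
arbitrarily small multiple of $|D|$. For an overlap boundary condition on a cube of side
$L$, it is a small multiple of $L^{d-1}/\gamma$. This is the order of the surface cost that
was estimated heuristically in \cite{FT}.

\begin{corollary}\label{co:ldp}
Assume (\ref{conv}) and (\ref{AT}). Fix $\delta$, and fix $D$ in units of the range. There
is a continuous function $\mathcal I_D$ such that
\[
\max_{p\ \mathrm{attainable}}\big|\gamma^d\log P_\Lambda[p]+\mathcal I_D(p)\big|
\longrightarrow0
\]
in probability, as $\gamma\to0$ and $\dist(D,\Lambda^c)\to\infty$. No relation between the
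two limits is required.
\end{corollary}

The proofs use a decomposition of the disorder. Let $g^z_{ij}$ and $g_i^z$ be independent
standard Gaussian variables, and put
\[
X_z(\sigma)=\frac\beta{\sqrt2}\sum_{i,j}\sqrt{w_{zi}w_{zj}}\,g^z_{ij}\sigma_i\sigma_j,\qquad
Y_z(\sigma)=\beta\sum_i\sqrt{q\,w_{zi}}\,g_i^z\sigma_i .
\]
Their covariances are $\beta^2q_z^2/2$ and $\beta^2q\,q_z$. We may realize the random part
of $-\beta H_\Lambda$ as $\sum_zX_z$, with the sums over sites restricted to $\Lambda$.

\subsection{A two-replica bound for arbitrary profiles}

We begin with a single site. Let $a\in[0,2q]$ and $b,b'\in[0,1]$. Let $x_1,x_2$ be jointly
Gaussian, each distributed as $x$, with covariance $\beta^2(q-a)$. Let $g,g'$ be standard
Gaussian variables independent of each other and of $x_1,x_2$, and write $E'$ for their
average. Put
\[
y_1=x_1+\beta(\sqrt b\,g+\sqrt{b'}\,g'),\qquad y_2=x_2+\beta(\sqrt b\,g-\sqrt{b'}\,g'),
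\]
\[
\Theta(\lambda)=2E\log E'\Big(\sum_{\sigma\in\{\pm1\}^2}
e^{\sigma\cdot y+\lambda\sigma^1\sigma^2}\Big)^{1/2}.
\]
Define $\Gamma(a,b,b')=\Theta'(0)$ and
$\Delta(a,b,b')=2E\log2\cosh x+\beta^2(b+b')-\Theta(0)$. As in (\ref{lip}), $\Theta''\le1$.
The following lemma is the only place where (\ref{AT}) is used. It is proved in the Appendix.

\begin{lemma}\label{le:site}
We have $\Delta\ge0$. There are constants $\kappa<1$ and $C_0$ such that
\[
|\Gamma-q|\le\kappa(a+b+b')+C_0\sqrt\Delta .
\]
\end{lemma}

Now let $V\subset\mathbb Z^d$ be finite, and let $U$ be a finite set containing the supports
of $w_{z\cdot}$ for $z\in V$. For $t\in[0,1]^V$, set $\hat t_i=\sum_{z\in V}t_zw_{zi}$ and
\begin{equation}\label{inner}
\begin{gathered}
\mathcal H(\sigma)=\sum_{z\in V}\sqrt{t_z}X_z(\sigma)
+\sum_{i\in U}\Big(\beta h+\beta\sqrt{q(1-\hat t_i)}\,g_i\Big)\sigma_i,\\
F_{RS}=|U|\,E\log2\cosh x+\frac{\beta^2}4(1-q)^2\sum_{z\in V}t_z ,
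\end{gathered}
\end{equation}
with independent standard Gaussian variables $g_i$.

\begin{lemma}\label{le:two}
There is $c_0>0$ such that, for all $U,V,t$, all $\pi\in[-1,1]^V$ and all $\eta\in(0,1]$,
\[
E\log\sum_{\max_{z\in V}|q_z(\sigma^1,\sigma^2)-\pi_z|\le\eta}
e^{\mathcal H(\sigma^1)+\mathcal H(\sigma^2)}
\le2F_{RS}-c_0\sum_{z\in V}(\pi_z-q)^2+C\eta|V| .
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{le:two}.} At each $z$ we use the trial matrices that
\cite{Tal,KN} use for the constant overlap $\pi_z$. Let $\omega_z$ be the point of $[-q,q]$
nearest to $\pi_z$, let $u_z=(|\pi_z|-q)_+$, and put
\[
Q_z^0=\begin{pmatrix}q&\omega_z\\ \omega_z&q\end{pmatrix}\le
Q_z^1=\begin{pmatrix}q+u_z&\pi_z\\ \pi_z&q+u_z\end{pmatrix}.
\]
Take Poisson--Dirichlet weights $v_\alpha$ of parameter $1/2$. Let $Q_z^{\alpha\alpha'}$ be
$Q_z^1$ if $\alpha=\alpha'$, and $Q_z^0$ otherwise. For two pairs $\sigma,\tau$, let
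$\mathbf q_z$ be the matrix $(q_z(\sigma^a,\tau^b))_{a,b}$. Introduce independent centered
Gaussian fields $\mathcal Y_z^\alpha(\sigma)$, linear in the spins, and $\chi_z^\alpha$, with
covariances $\beta^2Q_z^{\alpha\alpha'}\cdot\mathbf q_z$ and
$\frac{\beta^2}2|Q_z^{\alpha\alpha'}|^2$.

Replace $X_z(\sigma^1)+X_z(\sigma^2)$ by
\[
\sqrt s\,\big(X_z(\sigma^1)+X_z(\sigma^2)+\chi_z^\alpha\big)
+\sqrt{1-s}\,\mathcal Y_z^\alpha(\sigma),
\]
and sum over $\alpha$ with weights $v_\alpha$. In (\ref{ibp}), the term with two samples is
$-\frac{\beta^2}4\sum_zt_zE\av{|\mathbf q_z-Q_z^{\alpha\alpha'}|^2}\le0$. So the derivative
in $s$ is at most
\[
\frac{\beta^2}2\sum_zt_z\big[(1-q-u_z)^2+\eta^2\big].
\]
At $s=1$, the fields $\chi$ add $\frac{\beta^2}2\sum_zt_z(2qu_z+u_z^2)$ to the quantity that
we want to bound.

At $s=0$, site $i$ feels the fields that define $\Theta$, with parameters
\[
(a_i,b_i,b_i')=\sum_zt_zw_{zi}\big(q-\omega_z,\ (\pi_z-q)_+,\ (-\pi_z-q)_+\big).
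\]
Put $\varrho_z=\pi_z-q$. Note that
\begin{equation}\label{abb}
a_i+b_i+b_i'=\sum_zt_zw_{zi}|\varrho_z|,\qquad \sum_i(b_i+b_i')=\sum_zt_zu_z .
\end{equation}
For $\varepsilon\in(0,1]$, insert the factor
$\exp\big(\varepsilon\sum_z\varrho_z(q_z-\pi_z)+2\eta|V|\big)$, which is at least one on the
constraint, and then drop the constraint. The sites decouple, with multipliers
$\lambda_i=\varepsilon\sum_zw_{zi}\varrho_z$, and site $i$ contributes
\[
\Theta_i(\lambda_i)\le2E\log2\cosh x+\beta^2(b_i+b_i')-\Delta_i+\lambda_i\Gamma_i+\lambda_i^2/2 .
\]
The terms in $u_z$ cancel, because $(1-q-u)^2-2qu-u^2+2u=(1-q)^2$. Since
$\sum_i\lambda_i=\varepsilon\sum_z\varrho_z$, the left side of the lemma is at most
\[
2F_{RS}+C\eta|V|-\varepsilon\|\varrho\|_2^2
+\sum_i\big[\lambda_i(\Gamma_i-q)+\lambda_i^2/2-\Delta_i\big].
\]
The matrix $w$ is a contraction in $\ell^2$. Hence
$\|\lambda\|_2\le\varepsilon\|\varrho\|_2$ and, by (\ref{abb}),
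$\|a+b+b'\|_2\le\|\varrho\|_2$. We apply Lemma \ref{le:site} and the inequality
$C_0|\lambda_i|\sqrt{\Delta_i}\le\Delta_i+C_0^2\lambda_i^2/4$. The last sum is then at most
$\big(\kappa\varepsilon+(\frac12+\frac14C_0^2)\varepsilon^2\big)\|\varrho\|_2^2$. Since
$\kappa<1$, a small fixed $\varepsilon$ proves the lemma. \hfill$\Box$

\subsection{Cutting along a shell}

Take any site as the origin, and set
\[
V_j=\{z:\|z\|\le j\},\qquad U_j=\{i:\|i\|<j+\tfrac12\}.
\]
The fields $X_z,Y_z$ involve only spins in $U_j$ if $z\in V_j$, and no spin in $U_{j-1}$ if
$z\notin V_j$.

Fix integers $\ell\ge2$ and $m\in\{1,2\}$. A \emph{system of radius $\ell$} consists of $m$
replicas on a finite set $\Lambda\supset U_\ell$, with weight
\[
W(\sigma^1,\dots,\sigma^m)\exp\sum_{a\le m}\Big[\sum_{z\in V_\ell}
\big(\sqrt{t_z}X_z(\sigma^a)+\sqrt{1-t_z}\,Y_z(\sigma^a)\big)+\beta h\sum_i\sigma_i^a\Big].
\]
Here $t\in[0,1]^{V_\ell}$, and $W\ge0$ is any non-zero deterministic function that does not
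depend on the spins in $U_{\ell-1}$. In applications, $W$ contains everything outside the
ball, including the disorder there, on which we condition. In this subsection and the next,
$o(1)$ refers to $\gamma\to0$ at fixed $\ell$. \emph{All estimates are uniform in $\Lambda$,
$W$ and $t$.}

Let $Z_t$ be the partition function. We write $\av{\cdot}_t$ for the average over two
independent samples, which together form replicas $\sigma^1,\dots,\sigma^{2m}$. With
$q_z^{ab}=q_z(\sigma^a,\sigma^b)$, define
\[
\cE(j)=\frac1N\sum_{z\in V_j}\sum_{a<b\le2m}(q_z^{ab}-q)^2,\qquad
f(t)=\frac1N\Big(E\log Z_t-\frac{m\beta^2}4(1-q)^2\sum_zt_z\Big).
\]
Clearly $\cE(j)\le Cj^d$. By (\ref{ibp}),
\begin{equation}\label{deriv}
\frac{\partial f}{\partial t_z}=\frac{\beta^2}{4N}\,E\Big\langle
\sum_{a\ne b\le m}(q_z^{ab}-q)^2-\sum_{a\le m<b\le2m}(q_z^{ab}-q)^2\Big\rangle_t .
\end{equation}
This identity holds for any number of replicas and any constraint. In particular, for one
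replica $f$ is non-increasing in each $t_z$.

Let $t^j$ be obtained from $t$ by setting $t_z=0$ on $V_j$. The central quantity is the
change in free energy under this operation,
\[
G(j)=f(t^j)-f(t).
\]
Put $c_1=c_0/12$ and $\vartheta=c_1/\beta^2$.

\begin{lemma}\label{le:cut}
For $1\le j<\ell$ and $v\ge0$, let
$\mathcal A(j,v)=\{\cE(j)\ge v,\ \cE(j+1)-\cE(j)\le2\vartheta v\}$. Then
\[
N^{-1}E\log\av{1_{\mathcal A(j,v)}}_t\le2G(j+1)-c_1v+o(1).
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{le:cut}.} The quantity
$2f(t)+N^{-1}E\log\av{1_{\mathcal A(j,v)}}_t$ is the analogue of $f$ for $2m$ replicas
restricted to $\mathcal A(j,v)$. Lower $t$ to zero on the shell $V_{j+1}\setminus V_j$, and
use (\ref{deriv}) for this restricted system. The second sum in (\ref{deriv}) has a favorable
sign, and the first is controlled by the definition of the event. The error is at most
$\frac{\beta^2}2\cdot2\vartheta v=c_1v$.

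The spins in $U_j$ are now decoupled from all others. They form $2m$ independent replicas of
(\ref{inner}), with $U=U_j$ and $V=V_j$. The remaining factor of the partition function is
the same as for $t^{j+1}$. We keep only the condition $\cE(j)\ge v$, which involves the inner
spins alone. It forces one of at most six pairs to satisfy
$N^{-1}\sum_{z\in V_j}(q_z^{ab}-q)^2\ge v/6$.

The functions $z\mapsto q_z^{ab}$ are uniformly Lipschitz. They are therefore covered by a
number of sup-norm balls of radius $\eta$ that depends only on $\eta$ and $\ell$. For each
pair and each relevant ball we apply Lemma \ref{le:two}. Each of the other $2m-2$ replicas
contributes at most $F_{RS}$, by the monotonicity noted after (\ref{deriv}). We sum over
pairs and balls using (\ref{conc}), and let $\eta\to0$ after $\gamma\to0$. This gives
\[
2f(t)+N^{-1}E\log\av{1_{\mathcal A(j,v)}}_t\le c_1v+2f(t^{j+1})-c_0v/6+o(1),
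\]
which is the claim. \hfill$\Box$

\subsection{Loss of memory}

\begin{proposition}\label{pr:decay}
There are $\mu,C>0$, independent of $\ell$, with the following property. For each
$\varepsilon>0$ there is $c=c(\varepsilon,\ell)>0$ such that, for small $\gamma$, every
system of radius $\ell$ satisfies
\[
E\av{1\{\cE(1)>C\ell^de^{-\mu\ell}+\varepsilon\}}_t\le e^{-cN}.
\]
In particular, $E\av{\cE(1)}_t\le C\ell^de^{-\mu\ell}+o(1)$.
\end{proposition}

\noindent{\em Proof of Proposition \ref{pr:decay}.} Put $\rho=1+\vartheta$.

\smallskip
\emph{Step 1: $G$ controls the overlaps.} We claim that, outside an event of
$E\av{\cdot}_t$-probability at most $e^{-cN}$, for all $1\le r\le\ell$,
\begin{equation}\label{control}
\cE(r)\le C\max_{r\le j<\ell}\rho^{r-j}G(j+1)_++C\rho^{r-\ell}\ell^d+2\varepsilon .
\end{equation}
An empty maximum is zero.

Consider the events $\mathcal A(j,v)$ where $v\le C\ell^d$ is a positive multiple of
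$\varepsilon$ and $c_1v\ge2G(j+1)_++c_1\varepsilon$. Their number is bounded independently
of $\gamma$. For each of them, Lemma \ref{le:cut} gives
$E\log\av{1_{\mathcal A}}_t\le-c_1\varepsilon N/2$. The random part of the exponent has
variance at most $C\ell^dN$, whatever $W$ is. So (\ref{conc}) shows that the union of these
events has probability at most $e^{-cN}$.

For a configuration outside the union, choose $j\in[r,\ell]$ maximizing $\rho^{-j}\cE(j)$.
Then $\cE(r)\le\rho^{r-j}\cE(j)$, which proves (\ref{control}) if $j=\ell$ or if
$\cE(j)<\varepsilon$. Otherwise, maximality gives $\cE(j+1)-\cE(j)\le\vartheta\cE(j)$. The
configuration then belongs to $\mathcal A(j,v)$ with
$v=\varepsilon\lfloor\cE(j)/\varepsilon\rfloor\ge\cE(j)/2$. This event is not among those
removed, so $\cE(j)\le2G(j+1)_+/c_1+2\varepsilon$. The claim follows.

\smallskip
\emph{Step 2: $G$ is controlled by its own increments.} Fix $r$. Let $t(s)$ equal $st$ on
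$V_r$ and $t$ elsewhere, and put $u(s)=f(t^r)-f(t(s))$. Then $u(0)=0$ and $u(1)=G(r)$.

For $j\ge r$, switching off $V_{j+1}$ leads to the same system from $t(s)$ as from $t$.
Hence the analogue of $G(j+1)$ for $t(s)$ is
\[
f(t^{j+1})-f(t(s))=G(j+1)-G(r)+u(s).
\]
By (\ref{deriv}), $|u'(s)|\le CE\av{\cE(r)}_{t(s)}$. Averaging (\ref{control}) for the system
$t(s)$, with $\varepsilon$ arbitrarily small, we obtain
\[
|u'(s)|\le C|u(s)|+C\max_{r\le j<\ell}\rho^{r-j}\big(G(j+1)-G(r)\big)_+
+C\rho^{r-\ell}\ell^d+o(1).
\]
Gronwall's lemma now gives, with $C_1$ independent of $r$ and $\ell$,
\begin{equation}\label{hole}
G(r)\le C_1\max_{r\le j<\ell}\rho^{r-j}\big(G(j+1)-G(r)\big)_+
+C_1\rho^{r-\ell}\ell^d+o(1).
\end{equation}

\smallskip
\emph{Step 3: solution of the recursion.} Choose $0<\mu\le\log\rho$ so small that
\[
C_1\sup_{k\ge0}\rho^{-k}\big(e^{\mu(k+1)}-1\big)\le\tfrac12 .
\]
Let $r\in[1,\ell]$ maximize $e^{-\mu r}G(r)$. If $G(r)>0$, then
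$G(j+1)-G(r)\le(e^{\mu(j+1-r)}-1)G(r)$. The first term on the right of (\ref{hole}) is then
at most $G(r)/2$, so $G(r)\le2C_1e^{\mu(r-\ell)}\ell^d+o(1)$. This last bound is trivial if
$G(r)\le0$. By the choice of $r$,
\[
G(j)\le2C_1e^{\mu(j-\ell)}\ell^d+o(1)\qquad\text{for all }1\le j\le\ell .
\]
Inserting this in (\ref{control}) with $r=1$, and adjusting $\varepsilon$, proves the
proposition. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{th:memory}.} Take $z$ as the origin. By the Lipschitz
property, $|q_z^{12}-q|>\varepsilon$ implies $\cE(1)\ge c\varepsilon^{d+2}$ for small
$\gamma$. Choose $\ell$ of order $\log(1/\varepsilon)$ so that
$C\ell^de^{-\mu\ell}<c\varepsilon^{d+2}/2$. The hypothesis on $z$ ensures
$U_\ell\subset\Lambda\setminus D$. Conditionally on the fields $X_{z'}$ with
$z'\notin V_\ell$, we have a system of radius $\ell$ with $m=2$ and $t\equiv1$. Apply
Proposition \ref{pr:decay} and average. \hfill$\Box$

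\subsection{Localization of the error}

\noindent{\em Proof of Theorem \ref{th:local}.} Let $\Sigma$ be the set of $z$ with
$r/2<\dist(z,D)\le r/2+1$ for which the support of $w_{z\cdot}$ meets $\Lambda$. Put
$\ell=\lfloor r/2\rfloor-3$.

For $z\in\Sigma$, the sites within distance $\ell+1$ of $z$ are at distance between $2$ and
$r-1$ from $D$. This ball meets $\Lambda$. If it also met $\Lambda^c$, it would contain a
site of a unit cube of $\Lambda_r\setminus D$ touching $\Lambda^c$, which regularity
excludes. So the ball lies in $\Lambda_r\setminus D$.

For $z\in\Sigma$, replace $X_z$ by $\sqrt sX_z+\sqrt{1-s}\,Y_z$. Let $P^s_\Lambda[p]$ be the
resulting probability of the profile. Let $\mathcal G$ be generated by the disorder attached
to the $z$ with $\dist(z,D)>r$. We differentiate $E(\log P_\Lambda^s[p]\mid\mathcal G)$ using
(\ref{deriv}), with $m=2$ for the constrained numerator and $m=1$ for each factor in the
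denominator. The deterministic terms cancel.

The set $\Sigma$ is covered by $Cr^d|D|/N$ translates of $V_1$ centered in $\Sigma$. Around
each center, after conditioning on the disorder outside the corresponding translate of
$V_\ell$, both systems are systems of radius $\ell$. By Proposition \ref{pr:decay}, the
derivative is bounded in absolute value by
\[
Cr^d|D|\big(\ell^de^{-\mu\ell}+o(1)\big)\le Ce^{-r/C}|D|
\]
for small $\gamma$, uniformly in $s$ and in the conditioning.

At $s=0$, the spins at distance less than $r/2+1/2$ from $D$ are decoupled from the rest.
Therefore $P^0_\Lambda[p]=P^0_{\Lambda_r}[p]$, and this variable is independent of
$\mathcal G$. The same interpolation applies in $\Lambda_r$, so almost surely
\begin{equation}\label{compare}
\big|E(\log P_\Lambda[p]\mid\mathcal G)-E\log P_{\Lambda_r}[p]\big|\le Ce^{-r/C}|D| .
\end{equation}

Now write the numerator and denominator of $P_{\Lambda_r}[p]$ as sums over profiles on all of
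$\Lambda_r$. There are at most $(n+1)^{|\Lambda_r|/n}$ terms. By (\ref{conc}), we may replace
the expected logarithm of each sum by the largest expected logarithm of a term, with error
$o(1)|\Lambda_r|$. Theorem \ref{th:sharp} and the observation after its proof give
\[
\big|E\log P_{\Lambda_r}[p]+nI_{\Lambda_r}(p)\big|\le C\delta|\Lambda_r|\le Cr^d\delta|D| .
\]
Together with (\ref{compare}), this proves the statement about expectations. Given
$\mathcal G$, the exponents have variance at most $Cr^d|D|$. Gaussian concentration,
applied conditionally, then yields (\ref{local}). \hfill$\Box$

\medskip
\noindent{\em Proof of Corollary \ref{co:ldp}.} Given $\varepsilon>0$, choose $r$ and then a
finer mesh $\delta'\le\delta$ such that the right side of (\ref{local}) is at most
$\varepsilon N$. Once $\dist(D,\Lambda^c)>r+2$, the domain $D$ is $r$-regular and
$\Lambda_r$ is fixed in units of the range. There are polynomially many attainable
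$\delta'$-profiles $p'$ on $D$. So with probability tending to one, (\ref{local}) holds for
all of them.

The probability $P_\Lambda[p]$ is the sum of $P_\Lambda[p']$ over those $p'$ whose averages
on the $\delta$-cells equal $p$. Let $\mathcal I^\varepsilon(p)$ be the minimum of
$(\delta')^dI_{\Lambda_r}(p')$ over all real profiles with these averages. This function is
continuous and independent of $\gamma$. Any such real profile can be rounded to an attainable
one with the same averages. Hence, with probability tending to one,
\[
\max_p\big|\gamma^d\log P_\Lambda[p]+\mathcal I^\varepsilon(p)\big|\le2\varepsilon .
\]
The attainable profiles become dense, so the functions $\mathcal I^\varepsilon$ are uniformly
Cauchy as $\varepsilon\to0$. Their limit is $\mathcal I_D$. \hfill$\Box$

\section{Conclusions}

We have shown that the functional of Franz and Toninelli gives the exact free energy density
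of an overlap profile in the Kac limit, at all temperatures. Above the AT line, and for
interactions of convolution type, it also gives the probability of local profiles and the
cost of overlap boundary conditions in arbitrarily large volumes.

Several questions remain. Theorem \ref{th:memory} concerns overlaps to a fixed accuracy
$\varepsilon$, under boundary weights that do not depend on the disorder. It does not
establish uniqueness of the Gibbs state. Below the AT line, the quadratic cost in Lemma
\ref{le:two} is lost, and our localization argument does not apply. The existence of
long-range order at finite $\gamma$, which is suggested in $d>5/2$ by the interface
computation of \cite{FPV}, is not settled here.

\appendix
\section{Proof of Lemma \ref{le:site}}

By symmetry we may take $h\ge0$. Write $\kappa_0=\beta^2E\sech^4x<1$. Explicitly,
\[
\Gamma=E\,\frac{E'\big[\sqrt{\cosh y_1\cosh y_2}\,\tanh y_1\tanh y_2\big]}
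{E'\sqrt{\cosh y_1\cosh y_2}} .
\]
Gaussian integration by parts shows that $\Gamma$ is Lipschitz in $(a,b,b')$. Also
$\Gamma(0,0,0)=q$.

\smallskip
\emph{The $a$ axis.} We have $\Gamma(a,0,0)=E\tanh x_1\tanh x_2$, whose derivative is
$-\beta^2E\sech^2x_1\sech^2x_2$. By the Cauchy--Schwarz inequality and compactness,
\begin{equation}\label{axa}
ca\le q-\Gamma(a,0,0)\le\kappa_0a .
\end{equation}

\smallskip
\emph{The $b$ axis.} This part is Lopatto's argument \cite{Lop}, which we include for
completeness. Put $s=\beta^2b$ and $y=x+\sqrt s\,g$. Let $E_b$ be the average with density
$e^{-s/2}\cosh y/\cosh x$. Then $\Gamma(0,b,0)=E_b\tanh^2y$, and differentiation gives
\[
\partial_b\Gamma(0,b,0)=\beta^2E_b\sech^4y\ge0 .
\]
We show that this derivative is bounded by a constant smaller than one. If $h=0$, it is at
most $\beta^2=\kappa_0$. Suppose that $h>0$, and let $v=\beta^2q$.

If $\beta h\le v$, the symmetrized density of $x$ divided by $\cosh$ is proportional to
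\[
e^{-y^2/2v}\cosh(\beta hy/v)/\cosh y .
\]
This function is even and non-increasing on $[0,\infty)$. So is its convolution
$\varphi_s$ with the centered Gaussian density of variance $s$. We have
$E_b\sech^4y=e^{-s/2}\int\varphi_s\sech^3$, and
\[
\frac d{ds}\int\varphi_s\sech^3=-\frac12\int\varphi_s'\,(\sech^3)'\le0 .
\]
Hence $\partial_b\Gamma(0,b,0)\le\kappa_0$.

If $\beta h>v$, then $1-q<E\sech^2(v+\sqrt v\,g)$. The right side is the minimal mean square
error in estimating a uniform sign $\sigma$ from $v\sigma+\sqrt v\,g$. It is at most
$1/(1+v)$, the error of the best linear estimate. Thus $(1-q)(1+\beta^2q)<1$, that is,
$\beta^2(1-q)<1$. Moreover,
\[
\partial_b\Gamma(0,b,0)\le\beta^2\big(1-\Gamma(0,b,0)\big)\le\beta^2(1-q).
\]
In all cases, there is $\kappa\in[\kappa_0,1)$ such that
\begin{equation}\label{axb}
0\le\Gamma(0,b,0)-q\le\kappa b .
\end{equation}

\smallskip
\emph{Away from the axes.} For $j=1,2$, let $\rho_j=\cosh y_j/E'\cosh y_j$. These are
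probability densities for $(g,g')$. Since $E'\cosh y_j=e^{\beta^2(b+b')/2}\cosh x_j$,
\[
\Delta=-2E\log E'\sqrt{\rho_1\rho_2}\ge EE'(\sqrt{\rho_1}-\sqrt{\rho_2})^2\ge0 .
\]
Under $\rho_1$, the vector $(g,g')$ is standard Gaussian shifted by
$\pm\beta(\sqrt b,\sqrt{b'})$, with probabilities $(1\pm\tanh x_1)/2$. Under $\rho_2$, the
shifts are $\pm\beta(\sqrt b,-\sqrt{b'})$, with probabilities $(1\pm\tanh x_2)/2$. For any
function $F$ of $(g,g')$,
\[
\big(E'[F(\rho_1-\rho_2)]\big)^2\le2E'[F^2(\rho_1+\rho_2)]\;E'(\sqrt{\rho_1}-\sqrt{\rho_2})^2 .
\]
Taking $F=g$, $g'$ and $gg'$, we obtain
\[
C\Delta\ge b\,E(\tanh x_1-\tanh x_2)^2+b'\,E(\tanh x_1+\tanh x_2)^2+bb' .
\]

Suppose that $h>0$. The first expectation equals $2(q-\Gamma(a,0,0))$, which is at least $ca$
by (\ref{axa}). The second is at least $4(E\tanh x)^2>0$. Hence
$\min(a,b)+b'\le C\sqrt\Delta$. By the Lipschitz property, $\Gamma(a,b,b')$ is within
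$C\sqrt\Delta$ of either $\Gamma(a,0,0)$ or $\Gamma(0,b,0)$. The lemma follows from
(\ref{axa}) and (\ref{axb}).

If $h=0$, then $q=a=0$ and $\min(b,b')\le C\sqrt\Delta$. Since
$\Gamma(0,0,b')=-\Gamma(0,b',0)$, the lemma follows in the same way from (\ref{axb}).
\hfill$\Box$

\end{document}
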